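# Data Consistency in Hybrid Storage Systems: Which Models Have Execution Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiong, Cerone, Raad and Gardner specify transactional consistency models operationally, by execution tests on a centralised key-value store. They prove, one model at a time, that their tests agree with the declarative definitions. We give a classification for hybrid models, in which selected transactions add conflict, prefix and write-conflict guarantees to causal consistency. A hybrid model has a test of their view-closure form if and only if its specification avoids two four-element patterns, and one formula then gives the test. For the standard hybrid models, defined by a conflict relation, we also classify tests of arbitrary form. Either there is a polynomial-time test, or consistency of a store is NP-complete and no such test exists unless P = NP. Two independent locks suffice for the second outcome.

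## 1 Introduction

Replicated databases often let an application choose which transactions synchronise. Ordinary transactions are causally consistent, while those declared to conflict must see one another. RedBlue consistency [15], token systems [11] and partial order-restrictions (PoR) consistency [16, 5] all follow this design. Each choice of conflicts defines a different consistency model.

Xiong et al. [22] give an operational semantics whose parameter is an *execution test*, a condition on the current store and the view of the committing client. Their main result is the equivalence of their tests with axiomatic specifications for a list of models. The list includes causal consistency (CC), parallel snapshot isolation (PSI), consistent prefix (CP), snapshot isolation (SI) and serialisability (SER). Their commit conditions ask that the view be closed under some relation, and we call such conditions *closure tests*. The relation is found separately for each model, and the paper leaves open which models have one.

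The closest general result is due to Cerone, Gotsman and Yang [8]. They characterise the dependency graphs of causal models that have write-conflict detection and at most one further guarantee. A conflict relation usually imposes several guarantees.

We consider *hybrid specifications*, which allow any finite number of transaction types with conflict, prefix and write-conflict guarantees between them (§3). We prove two classifications.

* **Closure tests (Theorem 4.2).** A hybrid specification has a sound and complete closure test if and only if it is *layered*. We construct the test uniformly and obtain a dependency-graph characterisation along the way. The equivalences for CC, PSI, CP, SI and SER are the cases with one transaction type. The negative direction is unconditional.
* **Arbitrary tests (Theorem 5.2).** Unless P = NP, a model defined by a conflict relation has a sound and complete polynomial-time test if and only if that relation is *tame*. The same condition separates polynomial-time from NP-complete consistency checking, even though a store records both the version order and the source of every read.

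Both conditions are given by short lists of forbidden patterns. We apply them in §6, and discuss the cases they leave open in §7.

## 2 Overview

**Example.** Suppose that enrolments conflict with cancellations, but two enrolments do not conflict, and neither do two cancellations. A store can force enrolment $x_1$ to commit before enrolment $x_2$ without making it visible to $x_2$. Suppose it does the same for cancellations $y_1$ and $y_2$.

A new client may see just $x_2$ among these four transactions, since the commit order may have been $x_1x_2y_1y_2$. Symmetrically, it may see just $y_2$. It may not see just $x_2$ and $y_2$. In every commit order, either $x_1$ precedes $y_2$ or $y_1$ precedes $x_2$, and the earlier transaction is then visible to the later one.

**Closure Tests.** The union of two closed views is closed, so this model has no closure test. We show that failure of union is the only obstacle. When it does not occur, the transaction types can be arranged in nested layers, and a commit order can be recovered one layer at a time.

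**Efficient Tests.** The example does have a polynomial-time test. Every commit order consists of alternating runs of enrolments and cancellations, so it fits into one short *universal word*. For tame relations we always find such a word. For all other relations we show that deciding whether a given view is legal encodes Vertex Cover.

## 3 Operational Model

We write $r;s$ for relational composition and $[S]$ for the identity on a set $S$. A set $U$ is *$r$-closed* if $(x,y)\in r$ and $y\in U$ imply $x\in U$.

### 3.1 Key-Value Stores and Client Views

We recall the model of [22]. A *store* $K$ maps each key to a list of versions, each with a value, a writer and a set of readers. The first version of every key is written by $t_0$ and has value $v_0$. The finite set of transactions other than $t_0$ is $T_K$. It carries the session order $\mathsf{SO}$ and three dependency relations:

* $x\,\mathsf{WR}\,y$ if $y$ reads a version written by $x$;
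* $x\,\mathsf{WW}\,y$ if $y$ writes a later version of a key than $x$ writes;
* $x\,\mathsf{RW}\,y$ if $x\ne y$ and $y$ writes a later version of a key than $x$ reads.

A *view* contains the initial versions and either all or none of the versions of each transaction. For $U\subseteq T_K$, the view $\mathrm{view}(U)$ contains the versions written by $U\cup\{t_0\}$. The *fingerprint* of a transaction is its non-empty set of reads and writes.

An *abstract execution* [6] equips transactions with a strict total order $\mathsf{AR}\supseteq\mathsf{SO}$ and a relation $\mathsf{VIS}\subseteq\mathsf{AR}$. Each read returns the write of the $\mathsf{AR}$-last visible writer of its key. The store of the execution lists versions in $\mathsf{AR}$ order and records each read at that writer's version. Transaction $t_0$ comes first and is visible to all others, so we omit it from these relations.

### 3.2 Hybrid Specifications

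**Definition 3.1 (Hybrid specifications).** A *hybrid specification* $\Sigma=(\Lambda,W,\bowtie,\sim)$ consists of a finite set $\Lambda$ of *marks*, a binary relation $W$ on $\Lambda$, and symmetric relations ${\bowtie}\subseteq{\sim}$ on $\Lambda$. A mark may be related to itself.

A transaction carries one mark or is unmarked. The mark is part of its fingerprint and is recorded in the store. We lift the three relations to transactions, with unmarked transactions related to nothing. An execution *satisfies* $\Sigma$ if

$$
\begin{aligned}
\mathsf{SO}\cup(\mathsf{VIS};\mathsf{VIS})&\subseteq\mathsf{VIS} &&\text{(causality)}\\
\mathsf{WW}\cap W&\subseteq\mathsf{VIS} &&\text{(write conflict)}\\
\mathsf{AR}\cap{\bowtie}&\subseteq\mathsf{VIS} &&\text{(conflict)}\\
(\mathsf{AR}\cap{\sim});\mathsf{VIS}&\subseteq\mathsf{VIS} &&\text{(prefix).}
\end{aligned}
$$

The set of stores of such executions is $\mathrm{CM}(\Sigma)$. We call $\Sigma$ *pure* if ${\bowtie}={\sim}$ or ${\bowtie}=\emptyset$.

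Conflict and causality imply the prefix axiom for $\bowtie$, so the condition ${\bowtie}\subseteq{\sim}$ loses no generality. The conflict-relation models of [11, 15, 16], over finitely many operation types, have ${\bowtie}={\sim}$ and $W=\emptyset$.

### 3.3 Execution Tests

An *execution test* is a predicate $\mathrm{can}(K,u,cl,F)$. To commit a fingerprint $F$, client $cl$ first enlarges its view to some $u$. The reads of $F$ must return the latest versions in $u$, and the predicate must hold. The reads are then recorded and the writes appended.

We use the view-shift condition of the causal models in [22]: the client's next view contains $u$ and its own writes. The predicate may mention $cl$, which the tuples defining a test in [22] determine through the updated store.

**Definition 3.2 (Exact tests).** A test is *sound* for $\Sigma$ if every reachable store lies in $\mathrm{CM}(\Sigma)$. It is *complete* if, in every execution satisfying $\Sigma$, every transaction $t$ passes the test with view $\mathrm{view}(\mathsf{VIS}^{-1}(t))$ on the store of its $\mathsf{AR}$-predecessors. It is *exact* if it is sound and complete.

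This is the notion of completeness used in [22]. It allows any execution to be replayed in $\mathsf{AR}$ order, because causality supplies the view shifts. An exact test therefore reaches precisely the stores in $\mathrm{CM}(\Sigma)$.

**Definition 3.3 (Closure and efficient tests).** A *closure test* is given by an arbitrary relation $R(K,cl,F)$ on $T_K\cup\{t_0\}$. A view $u$ passes if every writer with an $R$-path to a writer in $u$ is itself a writer in $u$. A test is *efficient* if its predicate is decidable in polynomial time.

Throughout, $\Sigma$ is fixed when we measure complexity.

### 3.4 Witnesses and Admissible Sets

For a store $K$, let

$$\mathsf B=\mathsf{SO}\cup\mathsf{WR}\cup(\mathsf{WW}\cap W),\qquad \mathsf D=\mathsf{SO}\cup\mathsf{WR}\cup\mathsf{WW}.$$

For a strict total order $<$ on $T_K$ containing $\mathsf D$, let

$$\mathsf O_<=\mathsf B\cup({<}\cap{\sim}),\qquad \mathsf V_<=\mathsf O_<^*;(\mathsf B\cup({<}\cap{\bowtie})).$$

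We call the pairs in ${<}\cap{\sim}$ *order steps*. The order is a *witness* if $\mathsf V_<;\mathsf{RW}$ is irreflexive. A set $U\subseteq T_K$ is *admissible* if it is $\mathsf O_<$-closed for some witness.

**Lemma 3.4.** The arbitration order of an execution satisfying $\Sigma$ is a witness for its store. Conversely, if $<$ is a witness for $K$, then $(\mathsf V_<,<)$ satisfies $\Sigma$ and has store $K$.

*Proof.* A pair $(\mathsf{VIS},\mathsf{AR})$ has store $K$ exactly when $\mathsf D\subseteq\mathsf{AR}$, $\mathsf{WR}\subseteq\mathsf{VIS}$ and $\mathsf{VIS};\mathsf{RW}$ is irreflexive. The axioms give $\mathsf B\cup(\mathsf{AR}\cap{\bowtie})\subseteq\mathsf{VIS}$ and

$$\mathsf O_{\mathsf{AR}};\mathsf{VIS}\subseteq\mathsf{VIS}.\tag{1}$$

Hence $\mathsf V_{\mathsf{AR}}\subseteq\mathsf{VIS}$, which proves the first claim. Conversely, $\mathsf V_<$ contains $\mathsf{WR}$, is contained in $<$, and satisfies the four axioms by its definition. ∎

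Let $M(K,cl,F)$ be the set of transactions $x\in T_K$ such that $x$ belongs to $cl$, or $x\bowtie F$, or $x\,W\,F$ and $x$ writes a key that $F$ writes.

**Lemma 3.5 (Commit).**

1. Suppose $U$ is admissible and contains $M(K,cl,F)$. If $cl$ commits $F$ with view $\mathrm{view}(U)$, the result is the store of an execution satisfying $\Sigma$ in which the new transaction is last and sees exactly $U$.
2. In an execution satisfying $\Sigma$, the set $\mathsf{VIS}^{-1}(t)$ is admissible in the store of the $\mathsf{AR}$-predecessors of $t$, and contains the corresponding set $M$.

*Proof.* For part 1, take a witness for which $U$ is closed. Append the new transaction to $(\mathsf V_<,<)$ with visible set $U$. The new instances of the axioms follow from $M\subseteq U$ and closure. Part 2 follows from the axioms, (1), and Lemma 3.4 applied to the prefix before $t$. ∎

### 3.5 Constraint Systems

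Both lower bounds use the following way of building stores. A *constraint system* is a finite set of marked *points*, with three kinds of constraint between distinct points: *wires* $x\to y$, *precedences* $x\prec y$ and *separations* $x\nrightarrow y$.

Given a total order on the points, a *path* is a sequence of wires and order steps. The order is a *solution* if it contains all wires and precedences, and has no path from $x$ to $y$ for any separation $x\nrightarrow y$. A set of points is *feasible* if it is closed under path predecessors in some solution.

**Lemma 3.6 (Observer).** From a system that has a solution, one can construct in polynomial time a store $K\in\mathrm{CM}(\Sigma)$, a client $cl$, a fingerprint $F$ and, for any given set $U$ of points, a view $u_U$. These views satisfy $u_{U\cup U'}=u_U\cup u_{U'}$. Moreover:

1. committing $F$ with view $u_U$ gives a store in $\mathrm{CM}(\Sigma)$ if and only if $U$ is feasible;
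2. every exact test accepts $(K,u_U,cl,F)$ if and only if $U$ is feasible.

*Proof.* Make each point a transaction. Realise each constraint as follows, using fresh unmarked helpers $h,h'$ and a fresh key for each edge.

| Constraint | Dependencies |
|---|---|
| $x\to y$ | $x\ \mathsf{WR}\ y$ |
| $x\prec y$ | $x\ \mathsf{WR}\ h\ \mathsf{WW}\ h'\ \mathsf{WR}\ y$ |
| $x\nrightarrow y$ | $y\ \mathsf{WR}\ h\ \mathsf{RW}\ x$ |

The $\mathsf{RW}$ edge arises from reading an initial version. Every transaction has its own client and also writes a private key. All values are $v_0$.

No $\mathsf O_<$-edge leaves a helper $h$ or enters a helper $h'$. Hence witnesses restrict to solutions, and every solution extends to a witness. Let $\hat U$ consist of $U$ and the helpers $h'$ read by its members. Then $\hat U$ is admissible if and only if $U$ is feasible. Put $u_U=\mathrm{view}(\hat U)$, let $cl$ be fresh, and let $F$ be the unmarked fingerprint that reads $v_0$ from all private keys.

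If $U$ is feasible, Lemma 3.5(1) shows that the new store is consistent and that a complete test accepts.

Conversely, suppose the new store is consistent. In any execution for it, the private keys force the new transaction to see exactly $\hat U$. The arbitration order restricts to a witness for $K$, so $\hat U$ is admissible by (1). Finally, an exact test reaches $K$ with $cl$ still holding the initial view. If the test accepts, the new store is consistent by soundness. ∎

## 4 Consistency Models: Closure Tests

**Definition 4.1 (Layered specifications).** A mark $\lambda\in\Gamma\subseteq\Lambda$ is:

* *isolated* in $\Gamma$ if $\lambda\not\sim\mu$ for all $\mu\in\Gamma$;
* *exclusive* in $\Gamma$ if $\lambda\bowtie\mu$ for all $\mu\in\Gamma$;
* *ordering* in $\Gamma$ if $\lambda\sim\mu$ for all $\mu\in\Gamma$, and $\bowtie$ is empty on $\Gamma$.

The specification is *layered* if $\Lambda$ has an enumeration $\lambda_1,\dots,\lambda_m$ in which each $\lambda_i$ is of one of these kinds in $\Lambda_i=\{\lambda_i,\dots,\lambda_m\}$.

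In all the patterns below, the marks need not be distinct.

**Theorem 4.2.** For a hybrid specification $\Sigma$, the following are equivalent.

1. $\Sigma$ has an exact closure test.
2. No marks $a,b,c,d$ form either of these patterns:
   * **(F1)** $a\sim b$, $c\sim d$, $a\not\sim d$, $c\not\sim b$;
   * **(F2)** $b\bowtie c$, $a\sim c$, $d\sim b$, $a\not\bowtie b$, $d\not\bowtie c$.
3. $\Sigma$ is layered.

In this case the relation (2) below defines an exact closure test, and this test is efficient.

### 4.1 The Test

Fix a layered enumeration. Let $T_i$ be the set of transactions with marks in $\Lambda_i$, and $Z_i$ the set of those marked $\lambda_i$. Define

$$\mathsf A^0=\mathsf B^*;\mathsf{RW};\mathsf B^*,\qquad \mathsf A^1=\mathsf B^+;\mathsf{RW};\mathsf B^*.$$

For each non-isolated $\lambda_i$, define the graph

$$G_i=\mathsf D\cup\big(([T_i];\mathsf A^{\epsilon};[T_i])\setminus\mathrm{Id}\big),$$

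where $\epsilon=0$ if $\lambda_i$ is exclusive and $\epsilon=1$ if it is ordering. With $i$ ranging over these indices, put

$$\Phi=\mathsf B\cup\bigcup_i\,[T_i];G_i^*;[Z_i];G_i^*;[T_i],\qquad R(K,cl,F)=\Phi\cup\big(M(K,cl,F)\times\{t_0\}\big).\tag{2}$$

**Proposition 4.3.** Let $\Sigma$ be layered. A store $K$ lies in $\mathrm{CM}(\Sigma)$ if and only if $\mathsf D$ is acyclic, $\mathsf B^+;\mathsf{RW}$ is irreflexive, and no cycle of any $G_i$ meets $Z_i$. For such a store, the admissible sets are exactly the $\Phi$-closed sets.

*Proof.* Given a total order, say that an edge $(x,y)$ *spans* $z$ if $y\le z\le x$.

*Necessity.* Let $<$ be a witness. The first two conditions are immediate. Suppose an edge $(x,y)$ of $G_i$ spans some $z\in Z_i$. It is not in $\mathsf D$, so $x,y\in T_i$.

If $\lambda_i$ is exclusive, then $y$ reaches $x$ by one or two steps of ${<}\cap{\bowtie}$. If it is ordering, then $y\,\mathsf O_<^*\,x$. In either case, $(x,y)\in\mathsf A^\epsilon$ gives a reflexive pair in $\mathsf V_<;\mathsf{RW}$, a contradiction.

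Thus no edge of $G_i$ spans $z$. By induction along paths, everything reached from $z$ by a non-empty $G_i$-path is later than $z$, and everything that reaches $z$ in this way is earlier. So $z$ lies on no cycle. Since $z$ is $\sim$-related to all of $T_i$, we also have $\Phi\subseteq\mathsf O_<^*$. Hence admissible sets are $\Phi$-closed.

*Sufficiency.* Assume the three conditions, and let $U$ be any $\Phi$-closed set, possibly empty. We construct a witness for which $U$ is closed. Put

$$G_i'=G_i\cup\big((U\cap T_i)\times(T_i\setminus U)\big).$$

No cycle of $G'_i$ meets $Z_i$. Such a cycle would use a new edge, and would therefore contain a $G_i$-path from $T_i\setminus U$ through $Z_i$ to $U\cap T_i$. This contradicts $\Phi$-closure.

No exclusive mark follows an ordering mark, and $\mathsf A^1\subseteq\mathsf A^0$. The graphs $G'_i$ therefore decrease with $i$, and all contain $\mathsf D$. Sort the strongly connected components of the first graph topologically. Within each, sort the components of the next graph, and continue in this way, finishing with $\mathsf D$.

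The resulting order $<$ contains $\mathsf D$. Each component of $G'_i$ is an interval, and edges of $G'_i$ between different components go forwards. Each member of $Z_i$ is a component by itself. Consequently,

$$\text{no edge of }G'_i\text{ spans a member of }Z_i.\tag{3}$$

Suppose $t\,\mathsf V_<\,t'$ and $t'\,\mathsf{RW}\,t$. The path from $t$ to $t'$ uses an order step, because $\mathsf B^+;\mathsf{RW}$ is irreflexive. Let $y$ be the source of its first order step and $x$ the target of its last. Let $i$ be least such that some endpoint $z$ of an order step is marked $\lambda_i$. Then $\lambda_i$ is not isolated, $x,y\in T_i$, $y\le z\le x$, $y\neq x$ and $(x,y)\in\mathsf A^0$.

If $\lambda_i$ is ordering, then $\bowtie$ is empty on $\Lambda_i$, so the path ends with a $\mathsf B$-edge and $(x,y)\in\mathsf A^1$. In both cases $(x,y)$ is an edge of $G_i$ spanning $z$, contradicting (3). So $<$ is a witness.

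Finally, $U$ is $\mathsf B$-closed. If an order step led from $y\notin U$ to $x\in U$, let $i$ be the smaller index of their marks. Then $(x,y)\in G'_i$ would span its endpoint in $Z_i$, again contradicting (3). ∎

### 4.2 Proof of Theorem 4.2

**3 ⇒ 1.** Let $U$ be the least $\Phi$-closed set containing $M$ and the non-initial writers in $u$. The view $u$ passes test (2) exactly when $u=\mathrm{view}(U)$. Soundness follows by induction on traces from Proposition 4.3 and Lemma 3.5(1).

For completeness, let $u=\mathrm{view}(\mathsf{VIS}^{-1}(t))$. Lemma 3.5(2) and Proposition 4.3 give $U\subseteq\mathsf{VIS}^{-1}(t)$, so $u$ passes. The relation (2) is computable in polynomial time.

**1 ⇒ 2.** For fixed $K,cl,F$, the views accepted by a closure test are closed under union. By Lemma 3.6, it suffices to find two feasible sets whose union is infeasible. We use four distinct points, named after their marks.

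For (F1), impose $a\prec d$ and $c\prec b$. The solutions $cbad$ and $adcb$ show that $\{b\}$ and $\{d\}$ are feasible. Closure of $\{b,d\}$ requires $b<a$ and $d<c$, which gives a cycle.

For (F2), start with no constraints, and add the edges $b\,\mathsf{RW}\,a$ and $c\,\mathsf{RW}\,d$ directly to the store. The observer argument of Lemma 3.6 still shows that an exact test accepts precisely the views of admissible sets. The orders $abdc$ and $dcab$ are witnesses, because $a\not\bowtie b$ and $d\not\bowtie c$. So $\{a\}$ and $\{d\}$ are admissible. Closure of $\{a,d\}$ requires $a<c$ and $d<b$. Then $c<b$ gives $a\,\mathsf V_<\,b$, and $b<c$ gives $d\,\mathsf V_<\,c$. Neither is possible in a witness.

**2 ⇒ 3.** It suffices to find an isolated, exclusive or ordering mark in every non-empty $\Gamma\subseteq\Lambda$. Suppose there is none.

As (F1) is absent, the $\sim$-neighbourhoods in $\Gamma$ form a chain under inclusion. The smallest is non-empty, and any member $v$ of it is $\sim$-related to all of $\Gamma$. Since $v$ is not ordering, $\bowtie$ is non-empty on $\Gamma$. We obtain (F2) in each of three cases.

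* If $v$ has no $\bowtie$-neighbour in $\Gamma$, take any $b\bowtie c$ in $\Gamma$, and $a=d=v$.
* If $v\bowtie v$, take $b=c=v$, and let $a=d$ be a mark of $\Gamma$ not in conflict with $v$.
* If $v\not\bowtie v$ and $v\bowtie c$ for some $c\in\Gamma$, take $a=b=v$, and let $d\in\Gamma$ not be in conflict with $c$.

The last two choices are possible because no mark is exclusive. ∎

## 5 Consistency Models: Efficient Tests

Every hybrid specification has an exact test: accept when the updated store lies in $\mathrm{CM}(\Sigma)$. We now ask when some exact test is efficient.

**Definition 5.1 (Tame relations).** A *ruler* is a tuple of marks $(a,b,c,d)$ with

$$a\sim b,\quad c\sim d,\quad a\not\sim c,\quad a\not\sim d,\quad b\not\sim d.$$

The relation $\sim$ is *tame* if it contains none of the following:

* **(H1)** a ruler $(a,b,c,d)$ with $b\not\sim c$;
* **(H2)** a ruler $(a,b,c,d)$ and marks $g\sim e$, where $e\not\sim d$ and $g$ is related to none of $a,b,c,d$;
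* **(H3)** rulers $(a,b,c,d)$ and $(a,b',c',d')$ with $b'\sim d$.

**Theorem 5.2.** Let $\Sigma$ be a hybrid specification.

1. If $\Sigma$ is pure and $\sim$ is tame, then membership in $\mathrm{CM}(\Sigma)$ is decidable in polynomial time, and $\Sigma$ has an efficient exact test.
2. If $\sim$ is not tame, then membership in $\mathrm{CM}(\Sigma)$ is NP-complete, and $\Sigma$ has no efficient exact test unless P = NP.

### 5.1 Tame Relations

Treat "unmarked" as an additional isolated mark, which preserves tameness. For positions $i<j$ in a word of marks, write $i\leadsto j$ if some increasing sequence of positions from $i$ to $j$ has consecutive letters related by $\sim$. An *embedding* of one word in another is a strictly increasing, letter-preserving map $f$ such that $f(i)\leadsto f(j)$ implies $i\leadsto j$.

**Lemma 5.3 (Universal words).** If $\sim$ is tame, one can construct in time polynomial in $n$ a word $\Omega$ in which every word of length at most $n$ embeds.

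The proof is in Appendix A.

*Proof of Theorem 5.2(1).* Reject $K$ unless $\mathsf B^+;\mathsf{RW}$ is irreflexive. Let $\mathsf A=\mathsf A^0$ if ${\bowtie}={\sim}$, and $\mathsf A=\mathsf A^1$ otherwise.

Suppose a path contains an order step $(y,y')$, then some $\mathsf B$-edges, then an order step $(x',x)$. As (H1) is absent, one of $y,y'$ is related to one of $x',x$. This segment can therefore be replaced by order steps alone. Repeating the replacement leaves $\mathsf B$-edges only at the two ends of the path. It follows that a total order containing $\mathsf D$ is a witness exactly when no $(x,y)\in\mathsf A$ has $y\leadsto x$ in its word of marks.

Take $\Omega$ for $n=|T_K|$. On its positions, write $i\rightrightarrows j$ if $i\leadsto j$, or if $i=j$ and the letter there is related to itself. We seek a mark-preserving map $f$ from $T_K$ to positions of $\Omega$ such that:

* $f(x)<f(y)$ for $(x,y)\in\mathsf D$;
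* $f(y)\rightrightarrows f(x)$ fails for $(x,y)\in\mathsf A\setminus\mathrm{Id}$.

A witness gives such a map by embedding its word. Conversely, sort the transactions by $f$, breaking ties arbitrarily. In this order $y\leadsto x$ implies $f(y)\rightrightarrows f(x)$, so the order is a witness.

To find $f$, start each transaction at the first position with its mark. While the constraint for some pair $(x,y)$ is violated, advance $f(y)$ to the next position with the same mark. Reject if there is none.

A violated constraint stays violated when $f(x)$ moves to a later position with the same mark. Hence the current map remains pointwise below every solution, and rejection is correct. There are at most $n|\Omega|$ advances. This decides membership in polynomial time, and checking the updated store gives an efficient exact test. ∎

### 5.2 Other Relations

Hardness of membership alone would not exclude an efficient test, because a test is given a consistent store and a proposed view. The next lemma provides hardness with both given.

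**Lemma 5.4.** Suppose $\sim$ is not tame. From a graph on $n$ vertices and an integer $k\le n$, one can construct in polynomial time a constraint system that has a solution, together with a set $U$ of two points. The set $U$ is feasible if and only if the graph has a vertex cover of size at most $k$.

The proof is in Appendix B.

*Proof of Theorem 5.2(2).* Membership is in NP by Lemma 3.4. Lemmas 5.4 and 3.6 reduce Vertex Cover, which is NP-complete [14], both to membership and to a single evaluation of any exact test. ∎

## 6 Applications

### 6.1 The Standard Models

Take one mark $s$ and give it to every transaction. Proposition 4.3 and test (2) then specialise as follows.

| Model | Relations containing $(s,s)$ | $\Phi^*$ | Members of $M$ besides the session |
|---|---|---|---|
| CC | none | $(\mathsf{SO}\cup\mathsf{WR})^*$ | none |
| PSI | $W$ | $\mathsf D^*$ | writers of the keys written |
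| CP | $\sim$ | $(((\mathsf{SO}\cup\mathsf{WR});\mathsf{RW}^?)\cup\mathsf{WW})^*$ | none |
| SI | $W,\sim$ | $(\mathsf D;\mathsf{RW}^?)^*$ | writers of the keys written |
| SER | $W,\sim,\bowtie$ | $(\mathsf D\cup\mathsf{RW})^*$ | all transactions |

Here $r^?$ is the reflexive closure of $r$. We recover the closure conditions of [22], with the session requirement made explicit.

### 6.2 Hybrid Models

In the first five rows below, ${\sim}={\bowtie}$ and only the listed conflicts hold.

| Specification | Outcome |
|---|---|
| RedBlue: $r\bowtie r$ | closure test |
| Reader–writer lock: $w\bowtie w$, $w\bowtie r$ | closure test |
| The example of §2: $x\bowtie y$ | efficient test, but no closure test |
| $a\bowtie b\bowtie c\bowtie d$ | efficient test, but no closure test |
| Two locks: $x\bowtie x$, $y\bowtie y$ | no efficient test unless P = NP, by (H1) |
| SI with serialisable transactions: marks $n,s$; $W$ and $\sim$ total; $s\bowtie s$ | no closure test, by (F2) |

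Each of the two locks alone is an instance of RedBlue. So, unless P = NP, the conjunction of two specifications with closure tests need not have an efficient exact test of any form.

## 7 Conclusions and Related Work

We have determined which hybrid specifications have closure tests, and which pure ones have efficient tests. Within our class, the existence of efficient tests remains open for specifications that are tame but neither pure nor layered.

Our class assumes causality and symmetric relations $\bowtie$ and $\sim$. It therefore omits the individual session guarantees and the update atomic model of [22]. The lower bounds use unmarked transactions and the step-by-step completeness of Definition 3.2, and we do not claim them without these assumptions.

**Related Work.** Stores, views and closure tests are due to Xiong et al. [22]. Ghasemirad et al. [10] have since used this semantics to verify a causally consistent protocol.

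Proposition 4.3 builds on the cycle characterisations of Cerone and Gotsman [7] and of Cerone, Gotsman and Yang [8]. Our relations $\mathsf A^0$ and $\mathsf A^1$ are forms of their anti-visibility. The theorem of [8] covers the dependency graphs of RedBlue, and allows a single guarantee of a more general shape than ours. That paper also observes that its laws are incomplete when a prefix guarantee is combined with serialisable transactions, which is the situation generalised by (F2).

Papadimitriou [19], Biswas and Enea [2] and Bouajjani et al. [4] prove hardness of consistency checking when the version order is unknown. In Theorem 5.2 that order is given, which makes SER, SI and CP tractable. The mixed isolation levels of [4] and of Q. Xiong et al. [21] constrain each reader separately, and are not covered by our symmetric specifications. Attiya et al. [1] classify specifications by a different property, the existence of an available implementation.

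Several combinatorial ideas come from elsewhere. Pattern (F1) is the obstruction to threshold graphs [9], here with loops allowed. The decomposition in Appendix A is akin to the spider decompositions of Jamison and Olariu [12]. The algorithm in §5.1 is propagation for min-closed constraints [13] on a finite sample, as in [3]. The edge gadget in Appendix B adapts the shifting idea used in reductions to shortest common supersequence [17, 18].

## A Universal Words

Let $\sim$ be tame. We work inside a set $\Gamma$ of marks, and write $N(a)$ for the set of marks in $\Gamma$ related to $a$. Two sets are *joined* if every member of one is related to every member of the other.

The set $\Gamma$ is a *join* if it splits into two non-empty joined parts. It is a *spider* if it splits into non-empty parts $\Gamma_a,\Gamma_b,\Gamma_c,\Gamma_d$ and a possibly empty part $\Gamma_r$, such that:

* every mark in $\Gamma_a$ has neighbourhood $\Gamma_b$;
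* every mark in $\Gamma_d$ has neighbourhood $\Gamma_c$;
* $\Gamma_b,\Gamma_c,\Gamma_r$ are pairwise joined.

**Lemma A.1.** If $|\Gamma|\ge2$, then $\Gamma$ has an isolated mark, is a join, or is a spider.

*Proof.* The reverse of a ruler is a ruler. Every ruler $(a,b,c,d)$ has three further properties.

(i) *We have $a\not\sim a$.* Otherwise $(a,a,c,d)$ is an instance of (H1).

(ii) *A mark $y$ related to neither $a$ nor $d$ is related to all or none of $N(a)\setminus N(d)$.* Suppose $b_1,b_2$ lie in this set, with $y\sim b_1$ and $y\not\sim b_2$. If $y\not\sim c$, then $(a,b_2,c,d)$ and $y\sim b_1$ give (H2). If $y\sim c$, the rulers $(a,b_2,c,y)$ and $(a,b_1,c,d)$ give (H3).

(iii) *If $(a,b',c',d')$ is also a ruler, then $N(a)\cap N(d)=N(a)\cap N(d')$.* A mark $e$ in the first set but not the second gives a ruler $(a,e,c',d')$ with $e\sim d$, which is (H3). The other inclusion is symmetric.

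We now argue by induction on $|\Gamma|$. Suppose $\Gamma$ has no isolated mark and is not a join. Its graph is connected, since related pairs in two different components would give (H1). Its complement is connected too. A simple graph on at least two vertices that is connected and has connected complement contains an induced four-vertex path [20]. Applying this with loops ignored gives a ruler $(a,b,c,d)$.

Put $X=N(a)\cap N(d)$, $\Gamma_b=N(a)\setminus X$ and $\Gamma_c=N(d)\setminus X$. The last two sets are joined, as (H1) is absent. By (ii) and its reverse, the remaining marks fall into four classes:

* $\Gamma_a$, joined to $\Gamma_b$ and unrelated to $\Gamma_c$;
* $\Gamma_d$, joined to $\Gamma_c$ and unrelated to $\Gamma_b$;
* $\Gamma_r$, joined to both;
* $Z$, unrelated to both.

By (i), $a\in\Gamma_a$ and $d\in\Gamma_d$.

For $y\in\Gamma_a$, the tuple $(y,b,c,d)$ is a ruler. Property (iii) for the reversed rulers gives $N(y)\cap N(d)=X$. Property (ii) for this ruler, applied to the mark $a$, gives $N(y)\setminus N(d)\subseteq N(a)$. Thus $N(y)=\Gamma_b\cup X$. Symmetrically, marks in $\Gamma_d$ have neighbourhood $\Gamma_c\cup X$. For $z\in Z$, the absence of (H2) for our ruler and its reverse gives $N(z)\subseteq X$.

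Suppose $e\in X$ is unrelated to some $y\in\Gamma_c\cup\Gamma_r$. Then $(a,e,d,y)$ is a ruler if $y\in\Gamma_c$, and $(a,e,c,y)$ is a ruler if $y\in\Gamma_r$. Both contradict (iii). By symmetry, $X$ is also joined to $\Gamma_b$. Hence $S=\Gamma\setminus(X\cup Z)$ is joined to $X$ and unrelated to $Z$.

If $X$ is empty, then so is $Z$, and $\Gamma$ is a spider. Otherwise, consider the smaller set $\Gamma'=X\cup Z\cup\{a\}$, from which $\Gamma$ arises by substituting $S$ for $a$. It has no isolated mark and is not a join, so it is a spider by induction.

If $a\in\Gamma'_a$, the pair $a\sim b$ and a related pair from $\Gamma'_c\times\Gamma'_d$ give (H1). The case $a\in\Gamma'_d$ is symmetric. So $a$ lies in one of the other three parts, and substituting $S$ for it yields a spider. ∎

*Proof of Lemma 5.3.* We construct a universal word $\Omega_\Gamma$ for words over $\Gamma$, by induction on $|\Gamma|$.

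**Single mark.** For $\Gamma=\{\lambda\}$, take $\lambda^n$.

**Isolated mark.** If $\lambda$ is isolated, insert $\lambda^n$ before, after and between the letters of $\Omega_{\Gamma\setminus\{\lambda\}}$. The new letters lie on no path.

**Join.** If $\Gamma$ is the join of $\Gamma_1$ and $\Gamma_2$, take $(\Omega_{\Gamma_1}\Omega_{\Gamma_2})^n$. Split a word into maximal runs over one part, and embed the runs in consecutive factors. Pairs within a run are handled by induction. Positions $i<j$ in different runs already satisfy $i\leadsto j$.

**Spider.** Put $E=\Omega_{\Gamma_a\cup\Gamma_d\cup\Gamma_r}$ and take

$$\Omega_\Gamma=\big(E\ \Omega_{\Gamma\setminus\Gamma_c}\ E\ \Omega_{\Gamma\setminus\Gamma_b}\big)^nE.$$

Factor a word as $w_0v_1w_1\cdots v_lw_l$, where the $w_j$ avoid $\Gamma_b\cup\Gamma_c$ and the $v_j$ alternate between two forms. One form begins and ends in $\Gamma_b$ and avoids $\Gamma_c$. The other begins and ends in $\Gamma_c$ and avoids $\Gamma_b$. Embed these factors in consecutive matching factors of $\Omega_\Gamma$. We need only check positions $i<j$ in different factors.

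The *pattern* of an interval is obtained by writing $\mathtt b$ for each letter of $\Gamma_b$, writing $\mathtt c$ for each letter of $\Gamma_c$, deleting the other letters and collapsing repetitions. The intervals $[i,j]$ and $[f(i),f(j)]$ have the same pattern, because every $v$-factor meeting $[i,j]$ has an endpoint in it.

Let $\sigma(i)$ be $\mathtt b$ if the letter at $i$ lies in $\Gamma_a$, be $\mathtt c$ if it lies in $\Gamma_d$, and be empty otherwise. If $f(i)\leadsto f(j)$, the first and last steps of the path show that the pattern contains $\sigma(i)\sigma(j)$, with repetitions collapsed, as a subsequence.

If $\sigma(i)\sigma(j)$ is non-empty, this gives $i\leadsto j$, since $\Gamma_b,\Gamma_c,\Gamma_r$ are pairwise joined. Otherwise both letters lie in these three parts. If they lie in different parts, they are related. If they lie in the same part, a letter from another of the three parts occurs between them, because they are in different factors. Again $i\leadsto j$.

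Each case multiplies the length by $O(n)$, and the depth of the induction depends only on $\Sigma$. ∎

## B Proof of Lemma 5.4

### B.1 The Constraint System

A *tick* is a pair of fresh points, a start and an end, connected by a wire. A *link* is such a pair connected by a separation. There are two kinds of tick, $P$ and $Q$. Each kind has *counting links* and possibly *filler links*. The marks of their starts and ends depend on the forbidden pattern present.

| Case | $P$-tick | $P$-counting | $P$-filler | $Q$-tick | $Q$-counting | $Q$-filler |
|---|---|---|---|---|---|---|
| 1. (H1) | $b,c$ | $a,d$ | none | $c,b$ | $d,a$ | none |
| 2. (H2) | $b,c$ | $a,d$ | none | $e,c$ | $g,d$ | none |
| 3. (H3), $b\sim d'$ | $b,c$ | $a,d$ | $a,d'$ | $b',c'$ | $a,d'$ | $a,d$ |
| 4. (H3), $b\not\sim d'$ | $b,c'$ | $a,d'$ | none | $b',c'$ | $a,d'$ | $a,d$ |

For each kind, link starts are related to tick starts. The ends of counting links are related to tick ends, and the ends of fillers are related to tick starts. In any solution we therefore have:

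> (∗) A counting link encloses no whole tick of its kind. A filler encloses no tick start of its kind.

Let the graph have vertices $1,\dots,n$, with $n\ge1$. Put $p=6n$ and $q=n+k$.

A *strip* of length $\ell$ consists of $P$-ticks numbered $1,\dots,\ell$, with a precedence from the end of each to the start of the next. A *flag at $r$* is a $Q$-tick constrained to start after tick $r-1$ ends, and to end before tick $r+1$ starts if that tick exists. The system contains:

* a *frame* strip of length $p$, with flags at $6i-3$ for $1\le i\le n$;
* for each edge $\{i,j\}$ with $i<j$, a strip of length $p-3$, with flags at $6i$ and $6j-3$.

It also contains one *chain* of each kind. A chain is a sequence of links $\alpha_1\nrightarrow\omega_1,\dots,\alpha_l\nrightarrow\omega_l$ with $\alpha_{j+1}\prec\omega_j$. The $P$-chain has $p$ counting links and the $Q$-chain has $q$. When a kind has fillers, each of its counting links is preceded in the sequence by $2p$ fillers. Every tick start of the chain's kind is constrained to precede $\omega_l$.

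Let $U$ consist of the points $\alpha_1$ of the two chains.

The system always has a solution. Place the strips one after another, and then place each chain in the order $\omega_l,\alpha_l,\dots,\omega_1,\alpha_1$. Every link then ends before it starts.

### B.2 From Feasibility to a Cover

Take a solution in which $U$ is closed, and consider one chain. Each tick start $y$ of its kind follows $\alpha_1$, because $y\sim\alpha_1$ and $y\notin U$. If $j$ is least with $y<\omega_j$, then $\alpha_j<y<\omega_j$.

By (∗), this link is a counting link, and it cannot enclose the starts of two disjoint ticks of its kind. Here ticks are regarded as intervals of the order. So there are at most $p$ pairwise disjoint $P$-ticks and at most $q$ pairwise disjoint $Q$-ticks.

Let the *level* $h(x)$ be the maximum number of pairwise disjoint $P$-ticks that end before $x$. Levels are monotone along the order. If $r$ disjoint $P$-ticks lie between $x$ and a later point $y$, then $h(y)\ge h(x)+r$. A flag $(y,z)$ at $r$ in a strip of length $\ell$ satisfies

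$$r-1\le h(y)\le h(z)\le r+p-\ell.\tag{4}$$

In particular, the $i$th frame flag has both levels in $[6i-4,6i-3]$.

Choose vertex $i$ if some $Q$-tick has both levels in $[6i-2,6i+1]$. All these ranges are disjoint, and ticks in different ranges are disjoint. The frame accounts for $n$ ticks, so at most $k$ vertices are chosen.

Consider the flags $(y,z)$ and $(y',z')$ of an edge $i<j$. By (4), $h(y)\ge6i-1$. If $i$ is not chosen, it follows that $h(z)\ge6i+2$. Ticks $6i+1,\dots,6j-4$ of the strip lie between $z$ and $y'$, so $h(y')\ge6j-2$. By (4), $h(z')\le6j$. Hence $j$ is chosen, and the chosen vertices form a cover.

### B.3 From a Cover to Feasibility

Enlarge the cover to size exactly $k$. Take cells $1,\dots,p$. Call cell $6i-3$ *flagged* for every $i$, and call cell $6i$ flagged when $i$ is in the cover. There are $q$ flagged cells.

**Ticks.** Put the frame's tick at $r$, and its flag at $r$ if there is one, in cell $r$. Do the same for the strip of an edge $i<j$ when $i$ is in the cover. Otherwise use cell $r+3$ for that strip. Every flag lands in a flagged cell.

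**Blocks.** In cases 1, 2 and 4, each cell is one *block*, of kind $P$ and also of kind $Q$ if it is flagged. In case 3, an unflagged cell is a $P$-block, and a flagged cell is a $P$-block followed by a $Q$-block, with its ticks divided by kind. Add an initial block with no ticks.

**Links.** Each chain starts in the initial block. Each subsequent link starts in the block where its predecessor ends. The $j$th counting link ends in the $j$th block of its kind. The fillers preceding it advance one block at a time until they reach the block just before that one. Any remaining fillers start and end there. There are enough fillers, since $p+q\le2p$.

Order the points within each block as follows:

1. tick starts;
2. link starts;
3. ends of links that started in earlier blocks;
4. other link ends;
5. tick ends.

Put the two members of $U$ first in the initial block. The resulting order contains all wires and precedences, and $U$ is closed. It remains to check the separations.

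In case 1, neither $a$ nor $b$ is related to $c$ or $d$. A path from the start to the end of a link must therefore use the wire of a tick of the same kind. By construction, no link encloses such a tick.

In cases 2–4, a link starts with mark $a$ or $g$. A link starting with $a$ ends in the same block or the next, and $a$ is unrelated to every link end and tick end, and to $g$ in case 2. A link starting with $g$ passes only through unflagged blocks before its last block, and $g$ is unrelated to $a,b,c,d$. Wires leave only from tick starts.

Thus, within its first block and any intermediate blocks, a path from the start of a link reaches only link starts with the same mark. This settles the links contained in one block.

For any other link, consider its last block. The ends in group 3 are unrelated to all link starts. They are also unrelated to the tick starts of that block:

* In case 2, these ends are marked $d$, and the tick starts are marked $b$ or $e$.
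* In case 3, the marks are $d$ and $b$ in a $P$-block, and $d'$ and $b'$ in a $Q$-block.
* In case 4, ends marked $d'$ are unrelated to both $b$ and $b'$. Ends marked $d$ occur in group 3 only in unflagged blocks, whose tick starts are all marked $b$.

Wires from these tick starts lead to group 5, which comes after group 3. So no path from the start of the link reaches its end. The order is a solution, and $U$ is feasible. ∎
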